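\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\def\vec{\boldsymbol}
\newcommand{\Seq}{\operatorname{\textsc{Seq}}}
\newcommand{\MSet}{\operatorname{\textsc{MSet}}}
\newcommand{\Cyc}{\operatorname{\textsc{Cyc}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{Polynomial tuning of combinatorial samplers:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
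To tune a multiparametric Boltzmann sampler is to choose its weights so that
the generated structures have prescribed expected numbers, or frequencies, of
atoms of each type. Bendkowski, Bodini and Dovgal showed that a specification
of length $L$ can be tuned with precision $\varepsilon$ in
$O(L^{3.5}\log\frac1\varepsilon)$ arithmetic operations. We give a short,
self-contained proof of this theorem. It rests on a counting identity for
derivation trees and on the second-order expansion of $\log(1+x)$. It requires
no theory of self-concordant barriers, no singularity analysis and no search
for a feasible starting point. One argument covers ordinary and singular
samplers, and applies to rational, algebraic and truncated P\'olya
specifications.
\end{abstract}

\maketitle

\section{Introduction}

Large random structures serve as test data for programs and as null models for
biological sequences. In both roles, one often wants to prescribe their
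composition as well as their size. Given a specification with several types of
atoms, the task is then to weight the types so that each occurs, on average,
as often as requested.

The Boltzmann samplers of Duchon, Flajolet, Louchard and
Schaeffer~\cite{DFLS04} turn a specification into a branching process whose
probabilities are ratios of values of generating functions. Pivoteau, Salvy and
Soria~\cite{PSS12} showed how to compute these values once the weights are
known. For the weights themselves, Denise, Ponty and Termier~\cite{DPT10}
proposed a numerical heuristic, and Bodini and Ponty~\cite{BP10} a Newton
iteration which converges locally.

A global algorithm of complexity $O(L^{3.5}\log\frac1\varepsilon)$ is due to
Bendkowski, Bodini and Dovgal~\cite{BBD18}. Their proof has three stages.
First, the tuning vector is identified with the optimum of a convex programme,
using strong connectivity and, for singular samplers, the
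Drmota--Lalley--Woods expansion. Next, disciplined convex programming is invoked
to obtain a barrier and a feasible point. Finally, the running time is taken
from the interior-point theory of Nesterov and Nemirovskii~\cite{NN94}. The
extended version~\cite{BBD22} also relies on self-concordant barriers, as do
the analyses of geometric programming by B\"urgisser, Li, Nieuwboer and
Walter~\cite{BLNW20} and by Friedland and Gaubert~\cite{FG23}.

Here we prove the theorem without any of these tools. The argument has two
ingredients. The first is that the tuned sampler supplies its own certificate
of optimality, namely the expected number of times it uses each rule. These
numbers give one linear identity, which shows both that the tuning vector is
optimal and that nearly optimal points are nearly tuned. The second is that the
whole specification can be moved into a quadratic objective function. The
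domain is then a product of copies of one planar region, with some free
coordinates. We know its centre explicitly, and the analysis of a Newton step
is a few lines of calculus in two variables.

The devices we use have their own history. The planar barrier is that
of~\cite{NN94} for the epigraph of the exponential, with one linear constraint
added. Short-step path-following goes back to Renegar~\cite{Ren88}, and we
count steps through function values in the manner of~\cite[\S\,11.5]{BV04}.
Tseng~\cite{Tse93} combined quadratic and logarithmic penalties to avoid a
feasibility phase in linear programming. Linear relations between expected rule
counts are classical for probabilistic grammars, see Chi~\cite{Chi99}, and our
identity is a form of the duality of geometric programming~\cite{DPZ67}. Our
contribution is to combine these ideas into a short proof. The proof of the
main theorem quotes no result from these works.

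We describe samplers in terms of rules in \S~\ref{section:sampling}. The
algorithm and the theorem are stated in \S~\ref{section:tuning}, and
\S~\ref{section:applications} draws some consequences. The proofs are collected
in the appendix.

\section{Boltzmann sampling, rule by rule}
\label{section:sampling}

\subsection{Specifications and derivations.}
We consider classes $C_1,\ldots,C_m$, atoms $z_1,\ldots,z_k$ and \emph{rules}
$r=1,\ldots,n$. The rules are partitioned into sets $R_1,\ldots,R_m$, and we
write $i(r)=i$ for $r\in R_i$. Each rule carries a monomial
$M_r=w_r\vec C^{\vec\beta_r}\vec z^{\vec\mu_r}$ with $w_r>0$ and nonnegative
integer exponents.

\begin{Definition}{(Systems)}
A \emph{system} has one equation per class, of one of the two forms
\[
    C_i=\sum_{r\in R_i}M_r\quad\text{(\emph{sum class})},
    \qquad
    C_i=\exp\Big(\sum_{r\in R_i}M_r\Big)\quad\text{(\emph{exponential class})}.
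\]
Its \emph{length} $L$ is $m+k+n$ plus the number of nonzero exponents.
\end{Definition}

A specification built from $+$, $\times$ and $\Seq$ takes this form once its
subexpressions are named and $D=\Seq(A)$ is written as $D=1+AD$. Its length
grows by at most a constant factor. For the P\'olya operators $\MSet$ and
$\Cyc$ we follow~\cite{BBD18}: infinite sums are truncated, and the finite
system which results is the one to be tuned, see \S~\ref{subsection:polya}.

A \emph{derivation} of $C_i$ is a finite tree in which \emph{calls} to classes
alternate with \emph{applications} of rules, the root being a call to $C_i$. A
call to a sum class applies one of its rules. A call to an exponential class
applies each of its rules some number $j\geq0$ of times, with a weight $1/j!$.
An application of $r$ has weight $w_r$, produces the atoms listed in
$\vec\mu_r$ and makes the calls listed in $\vec\beta_r$. Let
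$\vec N=(N_1,\ldots,N_k)$ count the atoms of a derivation. The generating
function $C_i(\vec z)$ is the sum of $\vec z^{\vec N}$ over the derivations of
$C_i$, each multiplied by the product of its weights.

All systems are assumed \emph{well-founded}: each class has at least one
derivation, and only finitely many with a given number of atoms. Classes which
cannot be reached from $C_1$ are discarded.

\subsection{Samplers and their targets.}
Put $\vec y=(\vec c,\vec\xi)=(\log\vec C,\log\vec z)$. For $r\in R_i$, define
the affine functions
\[
\begin{array}{lll}
    \ell_r(\vec y)=\log M_r-c_i, & g_i(\vec y)=1
        & \text{if $C_i$ is a sum class},\\[1mm]
    \ell_r(\vec y)=\log M_r, & g_i(\vec y)=c_i
        & \text{if $C_i$ is exponential}.
\end{array}
\]
The system now reads $\sum_{r\in R_i}e^{\ell_r(\vec y)}=g_i(\vec y)$ for all
$i$.

Let $\vec z>0$ be a point where $C_1$, and hence every $C_i$, converges, and
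let $\vec y=(\log\vec C(\vec z),\log\vec z)$. The \emph{Boltzmann sampler}
starts by calling $C_1$. A sum class chooses its rule $r$ with probability
$e^{\ell_r(\vec y)}$. An exponential class applies its rule $r$ a Poisson
number of times, with mean $e^{\ell_r(\vec y)}$. All choices are independent.
The probability of a derivation is then its weight times
$\vec z^{\vec N}/C_1(\vec z)$, and these probabilities add up to one.

\begin{Definition}{(Admissible targets)}
\label{definition:targets}
An \emph{ordinary} target $\vec\nu$ is admissible if
$\E_{\vec z^*}\vec N=\vec\nu$ at some point of convergence $\vec z^*>0$. We
then put $\vec b=(-\vec e_1,\vec\nu)$, where $\vec e_1$ is the first unit
vector.

A \emph{singular} target $\vec\alpha$ is admissible if there are points of
convergence $\vec z^{(j)}\to\vec z^*>0$ along which the expected size $\E N_1$
is finite and tends to infinity, $\E\vec N/\E N_1\to\vec\alpha$, and the values
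of the exponential classes stay bounded. We then put
$\vec b=(\vec0,\vec\alpha)$.

In both cases $\vec z^*$ is called a \emph{tuning vector}.
\end{Definition}

Admissibility is also the standing assumption of~\cite{BBD18}. Singular targets
are considered there for systems without exponential classes. The size variable
increases to its singularity, where the expected size becomes infinite, and one
requires $\E(\vec N\mid N_1=s)=s\vec\alpha+o(s)$. Averaging over $s$ shows that
such targets satisfy Definition~\ref{definition:targets}. In our notation, the
ordinary and the singular tuning problems of~\cite[\S\,3]{BBD18} both become
\begin{equation}
\label{eq:programme}
\begin{cases}
    \vec b^\top\vec y\to\max,\\
    \sum_{r\in R_i}e^{\ell_r(\vec y)}\leq g_i(\vec y),\quad i=1,\ldots,m.
\end{cases}
\end{equation}

The following proposition is all that we need to know about the tuned sampler.

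\begin{proposition}
\label{proposition:balance}
For an admissible target there exist numbers $X_i\geq0$ and $p_r^*\geq0$, a
point $\vec y^*=(\vec c^*,\log\vec z^*)$ and a vector $\vec d$ such that, with
$x_r=X_{i(r)}p_r^*$,
\begin{equation}
\label{eq:balance}
    \vec b=\sum_r x_r\nabla\ell_r-\sum_i X_i\nabla g_i,
\end{equation}
and such that at every point $\vec y^*+\tau\vec d$ with $\tau\geq0$,
\begin{equation}
\label{eq:ray}
    g_i=\sum_{r\in R_i}p_r^*,\qquad
    \ell_r=\log p_r^*\ \text{ if }p_r^*>0,\qquad
    \ell_r\leq-\tau\ \text{ if }p_r^*=0.
\end{equation}
For an ordinary target, $\vec c^*=\log\vec C(\vec z^*)$, $\vec d=\vec0$ and all
$x_r$ are positive.
\end{proposition}

Here $X_i$ is the expected number of calls to $C_i$, and $x_r$ is the expected
number of applications of $r$. For singular targets both are counted per unit
of size. The vector $\vec d$ matters only when generating functions blow up, as
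they do at the pole of a rational system.

\begin{Example}
For unary-binary trees, $C=z_1+z_1C+z_1z_2C^2$, the three gradients
$\nabla\ell_r$ are $(-1,1,0)$, $(0,1,0)$ and $(1,1,1)$. With an ordinary
target, \eqref{eq:balance} states that $x_1=x_3+1$, $x_1+x_2+x_3=\nu_1$ and
$x_3=\nu_2$. The first relation says that a tree has one more leaf than it has
binary nodes.
\end{Example}

\section{Tuning as a quadratic optimisation problem}
\label{section:tuning}

Fix $0<\delta\leq\frac12$. We give each rule two new variables $a_r$ and $p_r$,
meant to approximate $\ell_r(\vec y)$ and $e^{\ell_r(\vec y)}$, and write
$\vec v=(\vec y,\vec a,\vec p)$. Let $\vec\Delta(\vec v)$ be the vector of the
$n+m$ affine residuals
\[
    \ell_r(\vec y)-a_r\quad(1\leq r\leq n),
    \qquad
    \sum_{r\in R_i}p_r-g_i(\vec y)\quad(1\leq i\leq m).
\]
With $\|\cdot\|$ denoting the Euclidean norm, we shall maximise
\[
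    B(\vec v)=\vec b^\top\vec y-\frac1\delta\|\vec\Delta(\vec v)\|^2
        -\delta\|\vec v\|^2
    \quad\text{over}\quad
    \Omega=\{\vec v: e^{a_r}<p_r<a_r+T\text{ for all }r\},
\]
where $S=1/\delta$ and $T=3S-2-\log S\geq S$. The quadratic part of $B$ is
$-Q$, for a form $Q$ satisfying $Q(\vec h)\geq\delta\|\vec h\|^2$. On the
convex set $\Omega$, consider the concave functions
\[
    s_r=\log p_r-a_r,\qquad q_r=T+a_r-p_r,\qquad
    H=\sum_r\log(p_rs_rq_r),\qquad F_t=tB+H\quad(t>0).
\]
Let $\vec v^\circ$ be the point with $\vec y=\vec0$, $p_r=S$ and
$a_r=\log S-S+1$. There $s_r=q_r=S-1$, so the partial derivatives
$1/q_r-1/s_r$ and $1/p_r+1/(p_rs_r)-1/q_r$ of $H$ vanish. Thus $\vec v^\circ$
maximises $H$, which is the reason for our choice of $T$.

A displacement $\vec h=(\dot{\vec y},\dot{\vec a},\dot{\vec p})$ from
$\vec v\in\Omega$ changes $p_r$, $s_r$ and $q_r$, to first order, by the
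relative amounts
\[
    \pi_r=\frac{\dot p_r}{p_r},\qquad
    \sigma_r=\frac{\pi_r-\dot a_r}{s_r},\qquad
    \theta_r=\frac{\dot a_r-\dot p_r}{q_r}.
\]
We measure displacements, and the slope of $F_t$, by
\[
    \|\vec h\|_{\vec v,t}^2=tQ(\vec h)
      +\sum_r\Big(\big(1+\tfrac1{s_r}\big)\pi_r^2+\sigma_r^2+\theta_r^2\Big),
    \qquad
    \lambda(\vec v,t)=\max_{\|\vec h\|_{\vec v,t}=1}
        \nabla F_t(\vec v)^\top\vec h.
\]
If $A$ is the positive definite matrix of the form $\|\cdot\|^2_{\vec v,t}$,
then $\lambda^2=\nabla F_t^\top A^{-1}\nabla F_t$, and for $\lambda>0$ the
maximum is attained at $\vec h=A^{-1}\nabla F_t/\lambda$. Each iteration of
Algorithm~\ref{algorithm:tuner} therefore amounts to one linear system with at
most $2L$ unknowns.

\begin{algorithm}[ht]
\caption{Tuning with parameter $\delta$}
\label{algorithm:tuner}
\begin{algorithmic}[1]
\STATE $\vec v\gets\vec v^\circ$, \quad
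       $t\gets\delta\,(1+24\|\nabla B(\vec v^\circ)\|)^{-2}$
\WHILE{$t<\delta^{-2}$}
    \IF{$\lambda(\vec v,t)>1/50$}
        \STATE $\vec v\gets\vec v+\vec h/200$, where $\vec h$ attains
               $\lambda(\vec v,t)$
    \ELSE
        \STATE $t\gets(1+\gamma)t$, where $\gamma=1/(100\sqrt n)$
    \ENDIF
\ENDWHILE
\RETURN $\vec v=(\vec y,\vec a,\vec p)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{proposition:ascent}
Algorithm~\ref{algorithm:tuner} stops after
$O\big(\sqrt n\log\frac{1+\|\nabla B(\vec v^\circ)\|}{\delta}\big)$ iterations.
Its output $\vec v$ lies in $\Omega$, and $B(\vec v)\geq B(\vec v')-7n\delta$
for every point $\vec v'$ at which all $p_r$, $s_r$ and $q_r$ are at least
$\delta$.
\end{proposition}

We call a point \emph{tuned} if it gives the same value as $\vec y^*$ to every
$\ell_r$ with $x_r>0$ and to every $g_i$ with $X_i>0$. Such a point assigns the
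correct probability, or Poisson mean, to each rule which the tuned sampler uses
with positive frequency.

Let $K_0\geq2$ bound the numerical data of the instance, namely $L$, the
exponents, $|\log w_r|$, $\|\vec b\|$, $\|\vec y^*\|$, $\|\vec d\|$, the nonzero
$X_i$ and $p_r^*$ together with their reciprocals, and the reciprocal of the
least nonzero singular value of the linear system defining tuned points. As
in~\cite{BBD18}, time means arithmetic complexity. Operations on real numbers,
including square roots and logarithms, have unit cost.

\begin{theorem}
\label{theorem:main}
Consider a system of length $L$ with an admissible target, ordinary or
singular. Let $0<\varepsilon\leq\frac12$, $K\geq K_0$ and
$\delta=(\varepsilon/K)^\kappa$, where $\kappa$ is a sufficiently large
absolute constant. In time $O\big(L^{3.5}\log\frac K\varepsilon\big)$,
Algorithm~\ref{algorithm:tuner} finds a point $\vec y$ such that
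\begin{enumerate}
\item[(a)] $\vec y$ satisfies the constraints of~\eqref{eq:programme} up to
    $\varepsilon$, and $\vec b^\top\vec y$ is within $\varepsilon$ of the
    supremum of~\eqref{eq:programme}, which equals $\vec b^\top\vec y^*$;
\item[(b)] $\vec y$ is within distance $\varepsilon$ of a tuned point.
\end{enumerate}
In particular, the choice $K=1/\varepsilon$ tunes the system to any precision
$\varepsilon\leq1/K_0$ in time $O\big(L^{3.5}\log\frac1\varepsilon\big)$. The
implied constants are absolute.
\end{theorem}

\begin{Remark}
The bound of~\cite{BBD18} displays no quantity like $K_0$, and we read it as a
statement about $\varepsilon\to0$. Indeed, the interior-point estimate behind
it has a term under the logarithm which depends on the feasible set and the
starting point, and~\cite{BBD22} records a dependence on the logarithm of the
target size. That estimate concerns the objective value, as part~(a) does.
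Part~(b) controls the sampler itself. Neither part assumes strong connectivity
or aperiodicity.
\end{Remark}

\section{Applications}
\label{section:applications}

\subsection{Recovering the tuning vector.}
A system is \emph{strongly connected} if every class can be reached from every
other. Under this assumption, which is made in~\cite{BBD18}, we can restate
part~(b) in terms of $\vec z^*$.

\begin{corollary}
\label{corollary:vector}
Suppose that the target is ordinary or that the system is strongly connected.
Then the output $\vec y=(\vec c,\vec\xi)$ satisfies
$\|\vec\xi-\log\vec z^*-\vec u\|\leq\varepsilon$ for some $\vec u$ such that
$\vec u^\top\vec N$ is bounded on the derivations of $C_1$. It is even constant,
except possibly for singular targets of rational systems.
\end{corollary}

Thus $\vec u=\vec0$ unless the parameters are redundant, in which case the
shift by $\vec u$ is a symmetry of the problem. If $\vec u^\top\vec N$ is
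constant, this shift changes no Boltzmann distribution. If it is bounded, the
shift preserves the domain of convergence and the singular objective
$\vec\alpha^\top\vec\xi$. To obtain a point where the generating functions
certainly converge, it suffices to subtract $2\varepsilon$ from each coordinate
of $\vec\xi$, since the result lies strictly below $\log\vec z^*+\vec u$.

\subsection{P\'olya structures.}
\label{subsection:polya}
Each retained substitution $A(\vec z^j)$ becomes a class of its own. A multiset
is then an exponential class. For instance, cutting
$\mathcal T=\mathcal Z\MSet(\mathcal T)$ at order $J$ gives
\[
    T_j=z^jA_j,\qquad A_j=\exp\Big(\sum_{i\leq J/j}\frac{T_{ij}}{i}\Big),
    \qquad j=1,\ldots,J.
\]
A cycle is a sum class, obtained by truncating
$\sum_{j,l\geq1}\frac{\varphi(j)}{jl}A(\vec z^j)^l$, where $\varphi$ is Euler's
function. Theorem~\ref{theorem:main} applies to these systems as they stand.
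Both $L$ and the precision refer to the truncated system.

\subsection{Sparse linear algebra.}
The form $\|\cdot\|_{\vec v,t}^2$ is a sum of squares of linear forms with
$O(L)$ nonzero coefficients in total, so a product by its matrix costs $O(L)$
operations. In exact arithmetic, conjugate gradients solve a positive definite
system of order $N$ with at most $N$ matrix-vector products and $O(N^2)$ further
operations~\cite{HS52}. The running time then drops to
$O(L^{2.5}\log\frac K\varepsilon)$, in agreement with a remark in~\cite{BBD18}.
With this solver we may take $K=\varepsilon^{-L}$, and the bound
$O(L^{3.5}\log\frac1\varepsilon)$ holds as soon as
$\varepsilon\leq\min(\frac12,K_0^{-1/L})$.

\appendix

\section{Rule counts and Newton steps: the proofs}
\label{section:proofs}

\subsection{Counting calls.}

\begin{proof}[Proof of Proposition~\ref{proposition:balance}]
We first check the standard fact (see, e.g.,~\cite[\S\,2.1]{BD26}) that in a
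fixed system, a derivation with $s$ atoms has $O(s+1)$ nodes. By
well-foundedness, atom-free subtrees have bounded size. None of them hangs
directly from an exponential call, where it could be repeated at will, so each
node carries boundedly many. Group the remaining nodes by the set of atoms in
their subtree. These sets are nested or disjoint, so there are at most $2s$
groups. Each group is a path on which no class is called twice, since otherwise
the part between the two calls could be repeated at will. The fact follows.

In a derivation, every call except the root is made by exactly one application.
Hence
\begin{equation}
\label{eq:telescope}
    \sum_{\text{applications}}\nabla\ell_r-\sum_{\text{calls}}\nabla g_i
    =\sum_{\text{applications}}(\vec\beta_r,\vec\mu_r)
        -\sum_{\text{calls}}(\vec e_i,\vec0)
    =(-\vec e_1,\vec N).
\end{equation}
For an ordinary target, let $\vec y^*=(\log\vec C(\vec z^*),\log\vec z^*)$,
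$p_r^*=e^{\ell_r(\vec y^*)}$ and $\vec d=\vec0$, so that~\eqref{eq:ray} holds.
Let $X_i$ be the expected number of calls to $C_i$, which is finite by the fact
above. A call to $C_{i(r)}$ applies $r$ on average $p_r^*$ times, whatever
choices led to that call. So $r$ is applied $x_r$ times on average, and
\eqref{eq:balance} is the expectation of~\eqref{eq:telescope}. Every rule occurs
in some derivation of $C_1$, whence $x_r>0$.

For a singular target, take the identity just proved at each $\vec z^{(j)}$,
with corresponding point $\vec y^{(j)}$, and divide it by $\E N_1$. The
normalised numbers of calls are bounded by the same fact. The numbers
$e^{\ell_r(\vec y^{(j)})}\leq g_i(\vec y^{(j)})$ are bounded too. Along a
subsequence, these quantities have limits $X_i$ and $p_r^*$, which
satisfy~\eqref{eq:balance}.

Along this subsequence, $\vec\xi\to\log\vec z^*$,
$g_i\to\sum_{r\in R_i}p_r^*$, and $\ell_r\to\log p_r^*$ when $p_r^*>0$. An
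affine map has a closed image and an affine right inverse on that image. We may
therefore alter $\vec y^{(j)}$ by $o(1)$ so that all these functions equal their
limits. The other $\ell_r$ still tend to $-\infty$. Let $\vec y^*$ be a term of
the altered sequence at which they are all negative, and let $\vec y^*+\vec d$
be a later term at which each has dropped by at least one. This
gives~\eqref{eq:ray}.
\end{proof}

\subsection{Counting iterations.}

\begin{lemma}
\label{lemma:taylor}
If $\vec v\in\Omega$ and $\|\vec h\|_{\vec v,t}\leq\frac14$, then
$\vec v+\vec h\in\Omega$ and
\[
    \tfrac16\|\vec h\|_{\vec v,t}^2
    \leq F_t(\vec v)+\nabla F_t(\vec v)^\top\vec h-F_t(\vec v+\vec h)
    \leq2\|\vec h\|_{\vec v,t}^2.
\]
\end{lemma}

\begin{proof}
For $|x|\leq\frac12$, the function
$\phi(x)=x-\log(1+x)=x^2\int_0^1\frac{u\,du}{1+ux}$ lies between $x^2/3$ and
$x^2$. Fix a rule, drop its index, and let
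$\rho^2=(1+\frac1s)\pi^2+\sigma^2+\theta^2$, so that $0\leq\rho\leq\frac14$. The
displacement multiplies $p$, $s$ and $q$ by exactly
\[
    1+\pi,\qquad 1+\sigma-\omega,\qquad 1+\theta,
    \qquad\text{where}\quad
    0\leq\omega=\phi(\pi)/s\leq\rho^2\leq\rho/4.
\]
These factors lie in $[\frac12,\frac32]$, so $\vec v+\vec h\in\Omega$. The rule
contributes $\pi+\sigma+\theta$ minus the logarithms of the three factors to the
middle expression, that is,
\[
    \big(1+\tfrac1s\big)\phi(\pi)+\phi(\sigma-\omega)+\phi(\theta).
\]
This lies between $\tilde\rho^2/3$ and $\tilde\rho^2$, where $\tilde\rho$ is
defined as $\rho$ with $\sigma-\omega$ in place of $\sigma$. By the triangle
inequality $|\tilde\rho-\rho|\leq\rho/4$, so the contribution lies between
$\frac3{16}\rho^2$ and $\frac{25}{16}\rho^2$. The term $tB$ contributes exactly
$tQ(\vec h)$. Adding up gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:ascent}]
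Whenever $t$ has just received a value, we have
$\lambda(\vec v,t)\leq\frac1{24}$. Indeed, at the start
$\nabla H(\vec v^\circ)=\vec0$ and
$\|\vec h\|_{\vec v,t}^2\geq t\delta\|\vec h\|^2$, so
$\lambda\leq\sqrt{t/\delta}\,\|\nabla B(\vec v^\circ)\|\leq\frac1{24}$. When $t$
is raised, the norm can only grow, while
\[
    \nabla F_{(1+\gamma)t}=(1+\gamma)\nabla F_t-\gamma\nabla H,
    \qquad
    |\nabla H^\top\vec h|=\Big|\sum_r(\pi_r+\sigma_r+\theta_r)\Big|
    \leq\sqrt{3n}\,\|\vec h\|_{\vec v,t}.
\]
The new slope is thus at most $\frac{1.01}{50}+\frac{\sqrt3}{100}<\frac1{24}$.

At such a moment, the lower bound of Lemma~\ref{lemma:taylor} gives
$F_t(\vec v+\vec h)\leq F_t(\vec v)+\frac1{96}$ in the ball
$\|\vec h\|_{\vec v,t}\leq\frac14$, and $F_t(\vec v+\vec h)\leq F_t(\vec v)$ on
its boundary. By concavity, the latter inequality persists outside the ball.
Therefore
\begin{equation}
\label{eq:invariant}
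    F_t(\vec v)\geq\sup\nolimits_\Omega F_t-\tfrac1{96}.
\end{equation}
By the upper bound of the lemma, each move of $\vec v$ increases $F_t$ by at
least $\frac1{50\cdot200}-\frac2{200^2}=\frac1{20000}$. So~\eqref{eq:invariant}
holds throughout, and there are at most $208$ moves for each value of $t$. As
$t$ doubles after $O(\sqrt n)$ raises, the number of iterations is as stated.

Finally, $H(\vec v)\leq H(\vec v^\circ)\leq3n\log S$ and
$H(\vec v')\geq-3n\log S$. On exit $t\geq\delta^{-2}$, so~\eqref{eq:invariant}
yields $B(\vec v')-B(\vec v)\leq\delta^2(1+6n\log S)\leq7n\delta$.
\end{proof}

\subsection{Proof of the theorem.}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Since $\|\nabla B(\vec v^\circ)\|\leq K^{O(1)}\delta^{-2}$, there are
$O(\sqrt L\log\frac K\varepsilon)$ iterations. Each costs $O(L^3)$ operations by
Gaussian elimination, which gives the running time. Below, the exponents $O(1)$
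are absolute and do not depend on $\kappa$.

\smallskip\noindent\emph{The identity.}
Let $\vec x=(x_1,\ldots,x_n,X_1,\ldots,X_m)$ and
$\zeta_r=a_r-\ell_r(\vec y^*)$. For every $\vec v$,
\begin{equation}
\label{eq:identity}
    \vec b^\top\vec y^*-\vec b^\top\vec y+\vec x^\top\vec\Delta(\vec v)
    =\sum_rD_r,
    \qquad\text{where}\quad
    D_r=X_{i(r)}(p_r-p_r^*)-x_r\zeta_r.
\end{equation}
Indeed, both sides are affine in $\vec v$, they have the same gradient
by~\eqref{eq:balance}, and they vanish at
$(\vec y^*,\vec\ell(\vec y^*),\vec p^*)$ by~\eqref{eq:ray}. Moreover,
\begin{equation}
\label{eq:terms}
    D_r=
    \begin{cases}
        X_{i(r)}(p_r-e^{a_r})+x_r(e^{\zeta_r}-1-\zeta_r)&\text{if }p_r^*>0,\\
        X_{i(r)}\,p_r&\text{if }p_r^*=0,
    \end{cases}
\end{equation}
and each term here is nonnegative when $p_r\geq e^{a_r}$.

If $\vec y$ is feasible for~\eqref{eq:programme}, choose $a_r=\ell_r(\vec y)$
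and $p_r=e^{a_r}$. Then $\vec\Delta\leq\vec0$, and~\eqref{eq:identity} gives
$\vec b^\top\vec y\leq\vec b^\top\vec y^*$. This value is attained at $\vec y^*$
for an ordinary target. For a singular target it is approached by the feasible
points $(\log\vec C(\vec z^{(j)}),\log\vec z^{(j)})$. So it is the supremum.

\smallskip\noindent\emph{The comparison.}
Define $\vec v'$ by
\[
    \vec y'=\vec y^*+\vec d\log S,\qquad
    a_r'=\ell_r(\vec y')-\delta,\qquad
    p_r'=p_r^*+\delta.
\]
By~\eqref{eq:ray} we have $e^{\ell_r(\vec y')}\leq p_r'$, so $s_r'\geq\delta$.
Also $\|\vec v'\|\leq K^{O(1)}\log S$, so $q_r'\geq S-2\|\vec v'\|\geq\delta$
when $\kappa$ is large. Furthermore $\|\vec\Delta(\vec v')\|\leq2n\delta$, and
$\vec b^\top\vec d=0$ by~\eqref{eq:balance} and~\eqref{eq:ray}. From now on let
$\vec v$ be the output. Proposition~\ref{proposition:ascent} gives
\[
    B(\vec v)\geq\vec b^\top\vec y^*-\delta\big(4n^2+\|\vec v'\|^2+7n\big).
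\]
We substitute~\eqref{eq:identity} into the definition of $B$ and use
$\vec x^\top\vec\Delta\leq\frac\delta2\|\vec x\|^2
+\frac1{2\delta}\|\vec\Delta\|^2$. The result is
\begin{equation}
\label{eq:final}
    \sum_rD_r+\frac{\|\vec\Delta(\vec v)\|^2}{2\delta}+\delta\|\vec v\|^2
    \leq\delta\Big(4n^2+\|\vec v'\|^2+7n+\tfrac12\|\vec x\|^2\Big)
    \leq K^{O(1)}\delta\log^2S.
\end{equation}

\smallskip\noindent\emph{The precision.}
Call a quantity \emph{small} if its absolute value is at most
$K^{O(1)}\delta^{1/4}$. For large $\kappa$, the small quantities below are at
most $\varepsilon$. All terms on the left of~\eqref{eq:final} are nonnegative,
so each obeys the bound on the right.

In particular, $\vec b^\top\vec y^*-\vec b^\top\vec y$ is small
by~\eqref{eq:identity}. Next,
\[
    \sum_{r\in R_i}e^{\ell_r(\vec y)}-g_i(\vec y)
    \leq\big(e^{\|\vec\Delta\|}-1\big)\sum_{r\in R_i}p_r+\|\vec\Delta\|,
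\]
and the right-hand side is small because
$\|\vec\Delta\|\leq K^{O(1)}\delta\log S$ and $\|\vec v\|\leq K^{O(1)}\log S$.
This proves~(a).

Since $e^\zeta-1-\zeta\geq\frac13\min(\zeta^2,1)$, formula~\eqref{eq:terms}
shows that $\zeta_r$ is small whenever $x_r>0$. It then shows that $p_r-p_r^*$
is small whenever $X_{i(r)}>0$. As $\vec\Delta$ is small, so are
$\ell_r(\vec y)-\ell_r(\vec y^*)$ for $x_r>0$ and $g_i(\vec y)-g_i(\vec y^*)$
for $X_i>0$. Thus $\vec y$ has a small residual in the linear system defining
tuned points. Its distance to the solutions of that system is at most $K$ times
the norm of the residual, which proves~(b).
\end{proof}

\subsection{From tuned points to tuning vectors.}

\begin{proof}[Proof of Corollary~\ref{corollary:vector}]
Let $\vec y^*+(\vec u',\vec u)$ be the tuned point given by
Theorem~\ref{theorem:main}(b), and take the scalar product
of~\eqref{eq:telescope} with $(\vec u',\vec u)$. The right-hand side becomes
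$\vec u^\top\vec N-u_1'$. On the left, only applications with $x_r=0$ and calls
with $X_i=0$ contribute. For an ordinary target there are none.

Consider a singular target of a strongly connected system. Along
$\vec z^{(j)}$, all values $C_i$ are bounded away from zero. If a rule
$r\in R_i$ calls $C_{i'}$, then $C_i\geq M_r\geq\mathrm{const}\cdot C_{i'}$.
Hence all the values have the same order of magnitude. If they are bounded,
every $p_r^*$ is positive. If not, there is no exponential class, and no rule
makes two calls because $M_r\leq C_{i(r)}$. The system is then rational, and
$p_r^*>0$ for every rule which makes a call.

In either case, $X_{i'}\geq X_{i(r)}p_r^*$ whenever $r$ calls $C_{i'}$. Some
$X_i$ is positive since $\vec b\neq\vec0$, so all of them are. In the bounded
case, nothing contributes to the left-hand side. In the rational case a
derivation is a path, and only its last application can contribute.
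\end{proof}

\begin{Remark}
Naming a subexpression such as $\Seq(\mathcal Z)$ may create auxiliary classes
which do not lead back to $C_1$. Theorem~\ref{theorem:main} is unaffected. The
corollary also persists for singular targets, provided that these classes
converge in a neighbourhood of $\vec z^*$ and all values stay bounded. Indeed,
all $p_r^*$ are then positive, and a call to an auxiliary class leads to
boundedly many calls on average. So the $X_i$ cannot all vanish on the component
of $C_1$, and it follows as above that none of them vanishes.
\end{Remark}

\end{document}
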